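\documentclass{article}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\def\Ext{\mathrm{Ext}}
\def\Tor{\mathrm{Tor}}
\def\Hom{\mathrm{Hom}}
\def\id{\mathrm{id}}
\def\FP{\mathrm{FP}}
\def\C{\mathcal{C}}
\def\G{\mathbb{G}}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\g{\mathfrak{g}}
\def\ft{\mathfrak{t}}
\def\wh{\widehat}
\def\wt{\widetilde}
\def\ot{\otimes}

\newtheorem{teo}{Theorem}[section]
\newtheorem{defi}[teo]{Definition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{coro}[teo]{Corollary}

\title{Realization of G-structures by Hopf algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Farinati and Solotar showed that $\Ext^{\bullet}_A(k,k)$ is a Gerstenhaber algebra for every Hopf algebra $A$. We prove a converse. In characteristic zero, every connected, linearly compact Gerstenhaber algebra $E$ on which $E^1$ acts nilpotently is of this form. If $E$ is finite dimensional, $A$ can be chosen finitely presented and of type $\FP_\infty$. A cochain version holds over any field when $E^1=0$ and $E$ has finite type. The hypothesis on $E^1$ cannot be removed: the bracket with $\Ext^1_A(k,k)$ always integrates to the action of a group scheme, and the cup product satisfies a rationality condition. We give a family $E_\lambda$ of integrable Gerstenhaber algebras which come from a Hopf algebra exactly when $\lambda$ is rational.
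\end{abstract}

\section*{Introduction}

The question behind this paper is which Gerstenhaber algebras (G-algebras, for short) are of the form $H^{\bullet}(A,k)=\Ext^{\bullet}_A(k,k)$, with $A$ a Hopf algebra. M.~Farinati and A.~Solotar proved in \cite{FS} that $H^{\bullet}(A,k)$ is a Gerstenhaber subalgebra of the Hochschild cohomology of $A$. Our main result (Theorem \ref{main}) implies that, in characteristic zero and in the absence of classes of degree one, their theorem is best possible: \emph{every G-algebra $E$ with $E^0=k$, $E^1=0$ and finite dimensional components is the cohomology of a Hopf algebra, which can be chosen finitely presented if $E$ is finite dimensional.} The theorem also allows infinite dimensional components, and any $E^1$ acting nilpotently. Over an arbitrary field we realize the whole brace structure on cochains (Theorem \ref{braces}).

In degree one, on the other hand, the conclusion of \cite{FS} can be strengthened. The bracket with $H^1(A,k)$ integrates to the action of an affine group scheme (Theorem \ref{integ}), and the kernel of the cup product on the Lie algebra of a torus is defined over $\Q$ (Theorem \ref{rational}). The first restriction is the only one that passes to quotients (Corollary \ref{quot}), so one might expect it to characterize the algebras $H^{\bullet}(A,k)$. Corollary \ref{family} disproves this. These restrictions are special to $\Ext$. For instance, the coalgebra cohomology of $U(\g)$ is $\Lambda\g$ for every Lie algebra $\g$ in characteristic zero, algebraic or not.

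After \cite{FS}, R.~Taillefer \cite{Ta} and R.~Hermann \cite{He} proved that the bracket vanishes for Drinfeld doubles and for quasitriangular Hopf algebras, respectively. T.~Karada\u{g} and S.~Witherspoon \cite{KW} proved vanishing for quantum elementary abelian groups and asked what happens in general. The structure on cochains is studied in \cite{Ka,Me,LWZ}. The closest published realization results that we know are of two kinds. By the theorem of D.~Kan and W.~Thurston \cite{KT} (see also \cite{BDH}), the cohomology of a connected space is that of a group algebra; here the bracket is always zero. J.~Young \cite{Yo} proved that every augmented brace algebra is equivalent to the cobar construction of a Hopf algebra; here the Hopf algebra is differential graded.

Our method has two steps. We first realize $E$ by a differential graded Hopf algebra, quantizing a Lie bialgebra with the theorem of P.~Etingof and D.~Kazhdan \cite{EK}. This use of Lie bialgebras goes back to D.~Tamarkin \cite{Tam,Hi}. We then replace an arbitrary non-negatively graded differential Hopf algebra by an ordinary one with the same cochains (Theorem \ref{KT}). The second step combines a Sweedler product \cite{AJ} with an action of Thompson's group $V$, whose acyclicity is due to M.~Szymik and N.~Wahl \cite{SW}.

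We do not obtain a complete classification when $E^1$ acts non-nilpotently. Also, the Hopf algebras we construct are infinite dimensional, so we make no claim about the question of \cite{KW} for finite dimensional ones.

Throughout, $k$ is a field, $(-)^*$ is the graded dual and $P^+$ is the augmentation ideal of $P$. We use Sweedler's notation, and Koszul signs are understood.

\section{Classes of degree one}

We first fix the language, and then prove two restrictions on $H^{\bullet}(A,k)$. Our G-algebras are graded by the non-negative integers, with bracket of degree $-1$. \emph{Finite type} means finite dimensional in each degree.

\begin{defi}
A G-algebra $E$ is called
\begin{enumerate}
\item {\bf connected} if $E^0=k$;
\item {\bf linearly compact} if $E=\C^*$ for a graded space $\C$, and the product and the bracket are transposes of maps $\C\to\C\ot\C$;
\item {\bf unipotent} if it is connected and linearly compact, and for each $c\in\C$ there is an integer $r$ such that $c$ is killed by every product of $r$ transposed operators $[x,-]$, with $x\in E^1$;
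\item {\bf integrable} if it is connected and of finite type, and some affine group scheme with Lie algebra $E^1$ acts rationally on $E$ by automorphisms, with differential $x\mapsto[x,-]$.
\end{enumerate}
\end{defi}

A G-algebra of finite type is linearly compact. If it is connected, Engel's theorem shows that it is unipotent if and only if every $[x,-]$, $x\in E^1$, is nilpotent on every $E^n$.

For a differential graded (dg) Hopf algebra $P$, let $C^{\bullet}(P,k)$ be the dual of the normalized bar construction $BP$. Following \cite{FS}, for a cochain $g$ put
\[
\wh g(a^1\ot\dots\ot a^q)=a^1_1\cdots a^q_1\,g(a^1_2\ot\dots\ot a^q_2).
\]
The cup product and the insertions $f\circ_i\wh g$ make $C^{\bullet}(P,k)$ a {\bf homotopy G-algebra}, that is, a dg algebra with braces in the sense of \cite{GV}; see \cite{FS,Ka,Me}. This structure is natural in $P$, and all its operations are transposes of maps $BP\to(BP)^{\ot r}$.

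A {\bf chain Hopf algebra} is a dg Hopf algebra $P=\bigoplus_{n\geq0}P_n$ with differential of degree $-1$. For such a $P$, the G-algebra $H^{\bullet}(P,k)=\Tor^P(k,k)^*$ is connected and linearly compact. We call a morphism of chain Hopf algebras a {\bf Tor-equivalence} if it is bijective on $\Tor(k,k)$. It then induces a quasi-isomorphism of homotopy G-algebras. Since $BP$ is a first quadrant double complex, the following are Tor-equivalences: quasi-isomorphisms, and morphisms which are bijective on $\Tor(k,k)$ after the differentials are forgotten.

Let $\G(P)$ be the affine group scheme whose coordinate ring is the abelianization of $H_0(P)$. Its points are the characters of $P$.

\begin{teo}\label{integ}
Let $P$ be a chain Hopf algebra, for instance an ordinary one. Then $H^1(P,k)$ is the Lie algebra of $\G(P)$. This group scheme acts rationally on $\Tor^P(k,k)$. The dual action on $H^{\bullet}(P,k)$ is by automorphisms of G-algebras, and its differential is $x\mapsto[x,-]$.
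\end{teo}
\begin{proof}
The space $H^1(P,k)$ consists of the $\epsilon$-derivations $H_0(P)\to k$, and $x\circ_1\wh y$ is the convolution product. This proves the first assertion.

A character $\chi$, with values in any commutative algebra, acts by the dg Hopf automorphism $a\mapsto\chi^{-1}(a_1)a_2\chi(a_3)$. This is a rational action on $P$, hence on $BP$, and it preserves the operations by naturality. Its differential at $x$ is $D_x(a)=a_1x(a_2)-x(a_1)a_2$. Since $x$ is an $\epsilon$-derivation,
\[
(x\circ_1\wh f)(a^1\ot\dots\ot a^p)=\sum_i f(a^1\ot\dots\ot x(a^i_1)a^i_2\ot\dots\ot a^p).
\]
Therefore $[x,f]=x\circ_1\wh f-\sum_if\circ_i\wh x=-\sum_i f\circ_iD_x$, which is the contragredient action.
\end{proof}

The proof of the second restriction adapts Chevalley's method of replicas.

\begin{teo}\label{rational}
Let $k$ be algebraically closed of characteristic zero, and $A$ a Hopf algebra. Let $T\subset\G(A)$ be a diagonalizable subgroup whose character group $X$ has finite rank, and put $\ft=\Hom(X,k)\subset H^1(A,k)$. Then the kernel of the cup product $\ft\ot\ft\to H^2(A,k)$ is spanned by bilinear forms $X\times X\to\Q$.
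\end{teo}
\begin{proof}
If $\kappa$ is in the kernel, there is $J\in A^*$ such that
\begin{equation}\label{J}
J(ab)=J(a)\epsilon(b)+\epsilon(a)J(b)+\kappa(a\ot b).
\end{equation}
The action of $T$ in Theorem \ref{integ} grades the Hopf algebra $A$ by $X$. The counit and the elements of $\ft$ vanish outside degree zero. So \eqref{J} remains true if we replace $J$ by zero outside degree zero. After this change, $J$ preserves the $T$-weight spaces of every finite dimensional $A$-comodule $N$. Let $N_{\chi,\mu}$ be the generalized $\mu$-eigenspace of $J$ in weight $\chi$.

Let $\sigma:k\to\Q$ be a $\Q$-linear map, and let $J^\sigma$ act on $N_{\chi,\mu}$ by $\sigma(\mu)$. This operator is natural in $N$, so it is given by an element $J^\sigma\in A^*$. By \eqref{J}, the only eigenvalue of $J$ on $N_{\chi,\mu}\ot N'_{\chi',\mu'}$ is $\mu+\mu'+\kappa(\chi,\chi')$. Hence $J^\sigma$ acts there by $\sigma(\mu)+\sigma(\mu')+\sigma(\kappa(\chi,\chi'))$.

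This says that $J^\sigma$ satisfies \eqref{J} with $\sigma\circ\kappa$ in place of $\kappa$. So every form $\sigma\circ\kappa$ is in the kernel, and $\kappa$ is a $k$-linear combination of these forms.
\end{proof}

\section{Removing the differential}

In this section $k$ is arbitrary. A module is of type $\FP_\infty$ if it has a resolution by finitely generated projective modules. A Hopf algebra is of type $\FP_\infty$ if its trivial module is.

\begin{teo}\label{KT}
For every chain Hopf algebra $P$ there are an ordinary Hopf algebra $A$ and Tor-equivalences $A\leftarrow\wt P\to P$. If $P$ is free as a graded algebra on finitely many generators, then $A$ can be chosen finitely presented as an algebra and of type $\FP_\infty$.
\end{teo}

We need two lemmas. Let $\Gamma$ be Thompson's group $V$, consisting of the homeomorphisms of the Cantor set $\{0,1\}^{\mathbb N}$ given by finitely many replacements of prefixes. We use three facts.
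\begin{itemize}
\item $H_i(\Gamma,\Z)=0$ for $i>0$ \cite[Theorem 6.4]{SW}.
\item $\Gamma$ is finitely presented and of type $\FP_\infty$ \cite{Br}.
\item $\Gamma$ acts transitively on the ordered partitions of the Cantor set into $r$ non-empty clopen sets, with stabilizers isomorphic to $\Gamma^r$. This holds because any two non-empty clopen sets can be identified by replacements of prefixes.
\end{itemize}
Let $F$ be the $\Gamma$-module of locally constant $k$-valued functions on the Cantor set, and $e\in F$ the constant function $1$. The first lemma is close to the acyclicity of labelled Thompson groups, proved in \cite{PW}.

\begin{lem}\label{thompson}
For $j\geq1$, the module $\Lambda^jF$ is of type $\FP_\infty$ and $H_{\bullet}(\Gamma,\Lambda^jF)=0$.
\end{lem}
\begin{proof}
Let $m$ be odd and $Y=\Delta^m/\partial\Delta^m$. Let $Z$ be the simplicial set of locally constant maps from the Cantor set to $Y$. It is the directed union of the powers $Y^\Pi$, where $\Pi$ runs over the finite clopen partitions. The cohomology of $Y^\Pi$ is the exterior algebra on its part of degree $m$. Hence $H_{jm}(Z,k)=\Lambda^jF$ as a $\Gamma$-module, and the other homology groups vanish.

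The orbit of a simplex of $Z$ is determined by its image. So $Z/\Gamma$ is the simplicial set of non-empty finite subsets of $Y$. It is connected and acyclic, by the following argument from \cite[3.4.1]{BD}. Let $x$ be a class in the lowest positive degree with non-zero homology, and let $\tau$ be induced by union with the base point. Since union is commutative and idempotent, the K\"unneth formula gives $x=2\tau x$. Since $\tau^2=\tau$, we get $\tau x=0$, and then $x=0$.

The stabilizers of simplices are acyclic, so the equivariant homology of $Z$ is that of $Z/\Gamma$. We obtain a spectral sequence
\[
E^2_{i,jm}=H_i(\Gamma,\Lambda^jF)\Longrightarrow H_{i+jm}(\mathrm{point},k).
\]
We argue by induction on $j$. Given $i$, choose $m>i$. No differential leaves $E_{i,jm}$, because the next non-zero row is too far away. None arrives, because the lower rows vanish outside $(0,0)$. So $H_i(\Gamma,\Lambda^jF)=0$.

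Finally, $Z$ has finitely many orbits of simplices in each degree, with stabilizers of type $\FP_\infty$. So its chain complex is quasi-isomorphic to a bounded below complex of finitely generated projective $k\Gamma$-modules. If $\Lambda^iF$ is of type $\FP_\infty$ for $i<j$, the truncation $\tau_{\geq jm}$ of this complex has the same property. The only homology of the truncation below degree $(j+1)m$ is $\Lambda^jF$, which is therefore of type $\FP_m$. Since $m$ is arbitrarily large, it is of type $\FP_\infty$.
\end{proof}

We write $*$ for the free product of algebras, and $T(W)$ for the tensor algebra.

\begin{lem}\label{cyl}
For every chain Hopf algebra $P$ there is a quasi-isomorphism of chain Hopf algebras $P'\to P$ such that $P'=P_0*T(W)$ as a graded algebra, with $W$ in positive degrees.
\end{lem}
\begin{proof}
Let $I$ be the chain coalgebra of the interval. It has grouplike elements $a,b$ and an element $c$ of degree one, with $dc=b-a$ and $\Delta c=a\ot c+c\ot b$.

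Let $f:P'\to P$ be a morphism of chain bialgebras which is the identity in degree zero. Glue $P'\ot I$ to $P$ along the subcoalgebra $P'\ot b+P_0\ot I$, using $f\ot\epsilon$. The result is a dg coalgebra
\[
M=P\oplus(P'_{>0}\ot a)\oplus(P'_{>0}\ot c).
\]
It contains $P'=P'\ot a$, and $f$ extends to a coalgebra map $M\to P$. This map is a quasi-isomorphism, since $M/P$ is the cone of an identity map.

Let $P''$ be the quotient of the dg bialgebra $T(M)$ by the relations which make $P'\to T(M)$ an algebra map. These relations are differences of coalgebra maps, so they span a coideal. Thus $P''$ is a chain bialgebra mapping to $P$. As a graded algebra, $P''=P'*T(N)$, where $N$ is a complement of $P'$ in $M$. This complement lies in positive degrees.

Start with $P_0$ and iterate. The union of the bialgebras obtained is also the union of the coalgebras $M$, so it is quasi-isomorphic to $P$. It has an antipode because its degree zero part has one.
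\end{proof}

\begin{proof}[Proof of Theorem \ref{KT}]
By Lemma \ref{cyl} we may assume that $P=P_0*T(W)$, with $W$ in positive degrees.

\emph{The construction.} Let $D=\Lambda F$, with $\Lambda^jF$ in homological degree $-j$. Give $D$ the coproduct of the exterior Hopf algebra on the primitive space $F$, and the differential $\omega\mapsto e\wedge\omega$. Since $e$ is primitive and invariant, $D$ is a cocommutative dg coalgebra with an action of $\Gamma$.

The tensor algebra on the dg coalgebra $P\ot D$ is a dg bialgebra. Write $\langle p,\omega\rangle$ for its generators, and let $Q$ be its quotient by the relations
\[
\langle pp',\omega\rangle=\pm\langle p,\omega_1\rangle\langle p',\omega_2\rangle,\qquad
\langle1,\omega\rangle=\epsilon(\omega),\qquad
(P\ot D)_{<0}=0.
\]
The first two relations equate maps of dg coalgebras; for the first one this uses the cocommutativity of $D$. The space $(P\ot D)_{<0}$ is a subcomplex and a coideal. So $Q$ is a chain bialgebra.

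Giving $\langle p,\omega\rangle$ the \emph{weight} $|p|$ defines a second grading of the bialgebra $Q$. The part of weight zero is $P_0$, so $Q$ has an antipode. The group $\Gamma$ acts on $Q$ by automorphisms, and $\langle p,\omega\rangle\mapsto\epsilon(\omega)p$ is a $\Gamma$-invariant morphism $Q\to P$. Put $K=H_0(Q)$. We obtain morphisms of chain Hopf algebras
\[
A=K\#k\Gamma\ \longleftarrow\ \wt P=Q\#k\Gamma\ \longrightarrow\ P.
\]

\emph{The algebra $Q$.} Let $B$ be a non-negatively graded algebra. Graded algebra maps $Q\to B$ correspond to graded algebra maps from $P$ to the convolution algebra $\Hom(D,B)$. The part of degree $n$ of the latter is $\bigoplus_{j\leq n}\Hom(\Lambda^jF,B_{n-j})$, which is $B_0$ for $n=0$. It follows that, as a graded algebra with an action of $\Gamma$,
\begin{equation}\label{Qfree}
Q=P_0*T(X),\qquad X=\bigoplus_{n\geq1}\ \bigoplus_{0\leq j\leq n}W_n\ot\Lambda^jF.
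\end{equation}

\emph{The left arrow.} We have $d\langle w,\omega\rangle=\langle dw,\omega\rangle\pm\langle w,e\wedge\omega\rangle$. The first term lowers the weight and the second preserves it. So the associated graded complex for the weight filtration is $\bigoplus_rP_0\ot(X\ot P_0)^{\ot r}$, where $X$ is the sum of the truncated Koszul complexes
\[
W_n\ot\bigl(\Lambda^0F\xrightarrow{\,e\wedge\,}\Lambda^1F\to\dots\to\Lambda^nF\bigr).
\]
These are exact except at the last term, which has degree zero. The filtration is exhaustive and bounded below, so $H_q(Q)=0$ for $q>0$. Hence $\wt P\to A$ is a quasi-isomorphism.

\emph{The right arrow.} Forget the differentials. By \eqref{Qfree}, $\Tor^Q(k,k)=\Tor^{P_0}(k,k)\oplus X$, with $X$ in $\Tor_1$. The map to $\Tor^P(k,k)=\Tor^{P_0}(k,k)\oplus W$ is the projection which kills the summands with $j\geq1$. By Lemma \ref{thompson} and the acyclicity of $\Gamma$, the spectral sequence
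\[
H_i(\Gamma,\Tor^Q_r(k,k))\Longrightarrow\Tor^{\wt P}_{i+r}(k,k)
\]
is concentrated in the column $i=0$, and this column maps isomorphically to $\Tor^P(k,k)$. So $\wt P\to P$ is a Tor-equivalence.

\emph{Finiteness.} Suppose that $P=T(V)$ with $V\subset P^+$ finite dimensional, and take $W=V_{>0}$. Then $Q=T(Y)$, where $Y_q=\bigoplus_{n\geq q}V_n\ot\Lambda^{n-q}F$. Each $Y_q$ is of type $\FP_\infty$ over $k\Gamma$.

The algebra $T(Y_0)\#k\Gamma$ is finitely presented, because the group $\Gamma$ and the module $Y_0$ are. The algebra $A$ is its quotient by the ideal generated by $dY_1$, and $Y_1$ is a finitely generated module. So $A$ is finitely presented.

The dg module $Q^+=Q\ot Y$ is semifree, so $K\ot_QQ^+=K\ot Y$ is a resolution of $K^+$. This gives an exact sequence of $A$-modules
\[
\dots\to A\ot_{k\Gamma}Y_1\to A\ot_{k\Gamma}Y_0\to A\ot_{k\Gamma}k\to k\to0.
\]
The induced modules are of type $\FP_\infty$, and hence so is $k$.
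\end{proof}

\section{Gerstenhaber brackets}

We now come to the main theorem. A dg algebra $T(V)$ is called \emph{semifree} if $V$ is the union of graded subspaces $0=V(0)\subset V(1)\subset\cdots$ with $dV(i+1)\subset T(V(i))$. This is automatic for chain algebras.

\begin{lem}\label{free}
Let $P=T(V)$ be a semifree dg Hopf algebra over any field, with $V\subset P^+$. Let $d_1$ and $d_2$ be the linear and quadratic parts of $d|_V$. Then $H^{\bullet}(P,k)=k\oplus H(V,d_1)^*[-1]$. The product is transposed to $d_2$, with the signs of the cobar construction. The bracket is induced by the convolution commutator of $\epsilon$-derivations.
\end{lem}
\begin{proof}
The dg module $P^+=P\ot V$ is semifree, so the projection $BP\to k\oplus(P^+/(P^+)^2)[1]$ is a quasi-isomorphism. Its dual is the inclusion of the scalars and of the space $V^*$ of $\epsilon$-derivations. For derivations, $x\circ_1\wh y$ is the convolution product, and this gives the bracket.

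Let $x,y\in V^*$ be cocycles. Let $\varphi:P\to k$ equal $x\ot y$ on $V\ot V$ and vanish on words of other lengths. The total coboundary of $\varphi$ is $\pm\,x\smile y\pm\varphi d$. Moreover $\varphi d$ is the derivation $(x\ot y)d_2$. This gives the product.
\end{proof}

We use the Etingof--Kazhdan theorem in its universal form (\cite{EK}; see also \cite{EE}). In characteristic zero there are formulas
\[
m_n:S(L)\ot S(L)\to S(L),\qquad\Delta_n:S(L)\to S(L)\ot S(L)\qquad(n\geq0),
\]
where $S(L)$ is the symmetric algebra of a Lie bialgebra $(L,[\,,],\delta)$, with the following properties.
\begin{itemize}
\item On given symmetric powers, $m_n$ and $\Delta_n$ are finite rational combinations of composites of permutations, brackets, and exactly $n$ cobrackets.
\item The series $\sum h^nm_n$ and $\sum h^n\Delta_n$, with the usual unit and counit, satisfy the bialgebra axioms as a formal consequence of the Lie bialgebra axioms. In particular the formulas apply to dg Lie bialgebras.
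\item Symmetrization identifies $(S(L),m_0,\Delta_0)$ with $U(L)$, and $\Delta_1-\Delta_1^{\mathrm{op}}=\delta$ on $L$.
\end{itemize}

\begin{teo}\label{main}
Let $k$ be of characteristic zero and let $E$ be a unipotent G-algebra. There is a Hopf algebra $A$ such that $H^{\bullet}(A,k)\cong E$ as G-algebras. If $E$ is finite dimensional, $A$ can be chosen finitely presented and of type $\FP_\infty$.
\end{teo}
\begin{proof}
Write $E=\C^*$ and put $V_n=\C_{n+1}$ for $n\geq0$. By Theorem \ref{KT}, it is enough to find a chain Hopf algebra $P$, free on $V$ as a graded algebra, with $H^{\bullet}(P,k)\cong E$.

\emph{A Lie bialgebra.} Let $L$ be the free graded Lie algebra on $V$. Since $\C$ is cocommutative, the differential $\partial$ of its cobar construction $T(V)=U(L)$ sends $V$ into $[V,V]$. So $L$ is a dg Lie algebra.

The transpose of the bracket of $E$ is a Lie cobracket $\delta:V\to V\ot V$. It extends uniquely to a $1$-cocycle $L\to L\ot L$. The co-Jacobi identity for this extension and its compatibility with $\partial$ need only be checked on $V$. There they are the transposes of the Jacobi and Leibniz identities of $E$. So $L$ is a dg Lie bialgebra, as in \cite{Tam,Hi}.

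\emph{Convergence at $h=1$.} Define graded subspaces of $V$ by $F_0=0$ and
\[
F_n=\Bigl\{v:\ \delta v\in\sum_{i+j<n}F_i\ot F_j\Bigr\}.
\]
We claim that this increasing filtration is exhaustive. For homogeneous $v$, let $r(v)$ be the least integer $r$ in the definition of unipotence. We use induction on the degree of $v$, and then on $r(v)$. If $v$ has positive degree, every tensor factor of $\delta v$ either has smaller degree or lies in $E^1\cdot v$. If $v$ has degree zero, then $\delta v\in(E^1\cdot v)\ot(E^1\cdot v)$ by antisymmetry. The elements of $E^1\cdot v$ have smaller $r$, and the claim follows.

Extend the filtration multiplicatively to $L$, $S(L)$ and their tensor powers. Brackets preserve it, and each cobracket lowers it by at least one. So the sums $m=\sum m_n$ and $\Delta=\sum\Delta_n$ are finite on every element. They make $S(L)$ a chain bialgebra, which we call $P$. It has an antipode, since it has an exhaustive coalgebra filtration starting with $k$.

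\emph{The cohomology of $P$.} Let $\theta:T(V)\to P$ be the algebra map which is the identity on $V$. Let $\theta_0:T(V)\to S(L)$ be the corresponding map for the product $m_0$; it is an isomorphism by the Poincar\'e--Birkhoff--Witt theorem. The two maps agree on the associated graded spaces, so $\theta$ is an isomorphism.

Now grade $S(L)$ by \emph{length}, the number of letters from $V$. The maps $m_n$ and $\Delta_n$ raise length by exactly $n$. So, for $u\in V^{\ot r}$, the element $\theta(u)$ equals $\theta_0(u)$ plus terms of length greater than $r$. Since $\theta$ is bijective, $(P^+)^r$ is the part of length at least $r$.

For $v\in V$ we have $dv=\theta_0(\partial v)\equiv\theta(\partial v)$ modulo $(P^+)^3$. So $d_1=0$ and $d_2=\partial$, and Lemma \ref{free} gives $H^{\bullet}(P,k)\cong E$ as algebras.

The $\epsilon$-derivations of $P$ are the functionals supported in length one. The component of $\Delta v$ in $V\ot V$ comes from $\Delta_1$ alone. Hence
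\[
[x,y](v)=(x\ot y)(\Delta_1-\Delta_1^{\mathrm{op}})(v)=(x\ot y)(\delta v),
\]
which is the bracket of $E$.
\end{proof}

In the rest of this section $k$ has characteristic zero.

\begin{coro}
A G-algebra $E$ with $E^1=0$ is the cohomology of a Hopf algebra if and only if it is connected and linearly compact.
\end{coro}

For example, for any $p,q\geq2$ there is a finitely presented Hopf algebra whose cohomology has basis $1,x,y,[x,y]$, with $|x|=p$, $|y|=q$, and all products of classes of positive degree equal to zero.

For an arbitrary $E^1$ we can characterize the quotients.

\begin{coro}\label{quot}
A G-algebra $E$ is integrable if and only if there are a Hopf algebra $A$ with cohomology of finite type and a surjection of G-algebras $H^{\bullet}(A,k)\to E$ which is bijective in degrees $0$ and $1$.
\end{coro}
\begin{proof}
The kernel of such a surjection is stable under $H^1(A,k)$. By Theorem \ref{integ} it is stable under the identity component of $\G(A)$. So $E$ is integrable.

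Conversely, let $\G$ integrate $\g=E^1$, and let $P$ be the chain Hopf algebra constructed above for $E'=k\oplus E^{\geq2}$. The construction is natural, so $\G$ acts rationally on $P$. Regard the algebra $P^\sharp=P\ot\mathcal O(\G)$ as the algebra of regular functions $\G\to P$. It is a chain Hopf algebra with the smash coproduct
\[
(\Delta a)(g,h)=(\id\ot g^{-1})\,\Delta_P(a(gh)).
\]
The projections of $P^\sharp$ onto $P$ and $\mathcal O(\G)$ are Hopf maps, and $H^{\bullet}(\mathcal O(\G),k)=\Lambda\g$. By the K\"unneth formula, $H^{\bullet}(P^\sharp,k)=E'\ot\Lambda\g$ as an algebra, and both factors are Gerstenhaber subalgebras.

The action of $\G\subset\G(P^\sharp)$ in Theorem \ref{integ} induces the given action on the quotient $P$. So the bracket between $\g$ and $E'$ is that of $E$. Multiplication $E'\ot\Lambda\g\to E$ is thus an algebra map which preserves brackets of generators, and hence a map of G-algebras. It is surjective, and bijective in degrees $0$ and $1$. Now apply Theorem \ref{KT} to $P^\sharp$.
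\end{proof}

The passage to a quotient cannot be avoided. For $\lambda\in k$ put
\[
E_\lambda=\Lambda(x_1,x_2,x_3)/\bigl(x_1(x_2+\lambda x_3)\bigr)\ \oplus\ kv_1\oplus kv_2\oplus kv_3,\qquad |x_i|=1,\quad|v_i|=2.
\]
The $v_i$ annihilate all elements of positive degree. Up to antisymmetry, the only non-zero brackets of monomials are $[x_i,v_i]=v_i$. The Leibniz rule holds because, for elements of positive degree, all its terms vanish. Every $E_\lambda$ is integrable, by the three dimensional torus which rescales the $v_i$.

\begin{coro}\label{family}
Let $k$ be algebraically closed. Then $E_\lambda$ is the cohomology of a Hopf algebra if and only if $\lambda\in\Q$.
\end{coro}
\begin{proof}
Suppose that $E_\lambda=H^{\bullet}(A,k)$. The identity component of $\G(A)$ has abelian Lie algebra. So it is commutative, and it is the product of a diagonalizable group $T$ and a unipotent group. No non-zero element of $E^1_\lambda$ acts nilpotently on $E^2_\lambda$. Hence $E^1_\lambda=\Hom(X,k)$, where $X$ is the character group of $T$.

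The weights $\chi_j$ of the $v_j$ satisfy $x_i(\chi_j)=\delta_{ij}$. So they form a basis of $X\ot\Q$, and the $x_i$ form a basis of $\Hom(X,\Q)$. By Theorem \ref{rational}, the line spanned by $x_1\wedge(x_2+\lambda x_3)$ is defined over $\Q$. Thus $\lambda\in\Q$.

Conversely, suppose that $n\lambda\in\Z$ for a positive integer $n$. Let $\pi$ be the product of a free group of rank two and $\Z$. Then $H^{\bullet}(\pi,k)=\Lambda(a,b,c)/(ab)$, where $a,b,c$ is a basis of $\Hom(\pi,\Z)$. Put $x_1=a/n$, $x_2=(b-\lambda c)/n$ and $x_3=c/n$. There are $g_j\in\pi$ with $x_i(g_j)=-\delta_{ij}$. Consider
\[
P=k\pi*T(w_1,w_2,w_3),\qquad|w_j|=1,\qquad d=0,\qquad\Delta w_j=w_j\ot g_j+1\ot w_j.
\]
The cohomology algebra of this free product is $E_\lambda$, with $v_j$ dual to $w_j$. Theorem \ref{integ} gives $[x_i,x_j]=0$ and $[x_i,v_j]=\delta_{ij}v_j$. Also $[v_i,v_j]=0$, because $E^3_\lambda=0$. Theorem \ref{KT} finishes the proof.
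\end{proof}

\section{Homotopy G-algebras}

In positive characteristic $H^{\bullet}(A,k)$ carries additional power operations, so we state the converse for cochains. Two homotopy G-algebras are \emph{equivalent} if they are joined by a chain of quasi-isomorphisms.

We use the following results. If $R$ is an augmented homotopy G-algebra, its bar construction $BR$ is a dg Hopf algebra \cite{GV}. If $U$ is a conilpotent dg Hopf algebra, its cobar construction $\Omega U$ is a homotopy G-algebra \cite{Ka}, with operations dual to those of Section 1. Finally, $\Omega BR$ is equivalent to $R$; this is the main theorem of \cite{Yo}. The difficulty that remains is that $BR$ need not be of finite type, so its dual need not be a Hopf algebra.

\begin{teo}\label{braces}
Let $k$ be any field. Let $R$ be a homotopy G-algebra whose cohomology is connected, of finite type, and zero in degree one and in negative degrees. Then $R$ is equivalent to $C^{\bullet}(A,k)$ for some Hopf algebra $A$.
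\end{teo}
\begin{proof}
\emph{Step 1: we may assume that $R=k\oplus R^{\geq2}$.} An operation with $r$ inputs lowers degree by at most $r-1$. So in a free homotopy G-algebra on generators of degree at least $2$, all decomposable elements have degree at least $3$.

Start with the free algebra on cocycles representing a basis of $H^{\geq2}(R)$. Repeatedly adjoin generators which kill a basis of the kernel of the map to $H^{\bullet}(R)$. No new cocycle of degree $2$ is ever created, so all new generators have degree at least $2$. The union is the required model.

Now $BR$ lies in cohomological degrees $\geq0$, equals $k$ in degree zero, and has cohomology of finite type.

\emph{Step 2: there is a quasi-isomorphism of dg Hopf algebras $U\to BR$, where $U=T(W)$ is semifree and $W$ lies in cohomological degrees $\geq1$.} We repeat the proof of Lemma \ref{cyl}, starting from $k$, with one change. Suppose that $f:U'\to BR$ has been constructed and is injective on $H^1$.

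The element $c$ now has cohomological degree $-1$, so the cylinder $M$ contains the unwanted space $U'^{\,1}\ot c$ in degree zero. This space consists of primitive elements. Together with its image under $d$, it spans an acyclic coideal $N$, which maps to zero in $BR$. If $d(u\ot c)$ lies in $U'\ot a$, then $du=0$ and $f(u)=0$, and so $u=0$. Thus $U'$ embeds in $M/N$, and we use $M/N$ in place of $M$.

The next bialgebra has the same cocycles of degree one as $M/N$, so injectivity on $H^1$ persists. The union is semifree: at each stage, adjoin first the generators which lift cocycles of $(M/N)/U'$, and then the others.

\emph{Step 3: a chain Hopf algebra.} Let $P=\{\varphi\in U^*:\varphi\circ m\in U^*\ot U^*\}$ be the Sweedler dual of $U$. It is a chain Hopf algebra. Since $U$ is free, $P=\bigoplus_r(W^*)^{\ot r}$. We claim that the inclusion $P\to U^*$ is a quasi-isomorphism.

Let $S=H^{\bullet}(U,k)$, graded by $S_m=H^{-m}(U,k)$, $m\geq0$. This algebra is graded commutative, and it is dual to the conilpotent coalgebra $\Tor^U(k,k)$. Filter $P$ and $U^*$ by the word length $r$. The filtrations are finite in each degree. By Lemma \ref{free}, the first pages of the two spectral sequences are the bar complex of $S$ and the completed bar complex of $S$. On second pages we get a map
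\begin{equation}\label{E2}
\Tor^S_{r,m}(k,k)\longrightarrow\wh E^2_{r,m}.
\end{equation}
The space $\wh E^2_{1,m}$ is the part of degree $m$ of $S^+/\overline{(S^+)^2}$.

Suppose that $\wh E^2_{1,m}$ is finite dimensional for $m\leq n$. By the topological Nakayama lemma, $S/S_{>n}$ is a finite module over a power series ring in finitely many variables. So $k$ has a resolution by finitely generated graded free $S/S_{>n}$-modules. This is also a resolution by projective linearly compact modules, so its comparison map with the completed bar resolution is a continuous homotopy equivalence. Hence \eqref{E2} is an isomorphism of finite dimensional spaces for $m\leq n$ and all $r$.

We prove by induction on $n$ that $\wh E^2_{1,n}$ is indeed finite dimensional. No differential leaves it. The differentials which arrive come from the finitely many terms $\wh E^s_{1+s,\,n-s+1}$ with $2\leq s\leq n+1$. These are finite dimensional, by the induction hypothesis and the previous paragraph. Finally $\wh E^\infty_{1,n}$ is a subquotient of $H^{n+1}(U)^*$, which is finite dimensional. So \eqref{E2} is always an isomorphism, and the claim follows.

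\emph{Step 4.} The Hopf pairing between $U$ and $P$ gives a morphism of homotopy G-algebras $\Omega U\to C^{\bullet}(P,k)$. By Step 3, and because $H^{\bullet}(U)$ has finite type, each map $(U^+)^{\ot r}\to((P^+)^{\ot r})^*$ is a quasi-isomorphism. Only finitely many $r$ occur in each degree, so $\Omega U\to C^{\bullet}(P,k)$ is a quasi-isomorphism. The same filtration shows that $\Omega U\to\Omega BR$ is one.

Thus $R$ is equivalent to $C^{\bullet}(P,k)$, and Theorem \ref{KT} provides $A$.
\end{proof}

\begin{coro}
Over any field, a connected G-algebra $E$ of finite type with $E^1=0$ is the cohomology of a Hopf algebra if and only if it is the cohomology of a homotopy G-algebra.
\end{coro}

\end{document}
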